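\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\scan}{\mbox{\sf scan}}
\newcommand{\cur}[1]{\underline{#1}}

\title{Orderly Spanning Trees by Deletion and Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiang, Lin, and Lu proved that every connected planar graph has an
embedding with an {\em orderly spanning tree}, and that the embedding
and the tree can be found in linear time. We give a short proof of
their theorem. It uses two reductions at the root: (1) deleting an edge
between two consecutive neighbors of the root, and (2) contracting an
edge of the root that lies in no triangle. One of them always applies,
each can be undone locally, and a single scan finds them all. No
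decomposition into 2-connected or triconnected components is needed. As
an application, we show that the same scan yields the {\em well-orderly}
trees of Bonichon, Gavoille, and Hanusse.
\end{abstract}

\section{Introduction}
{\em Orderly spanning trees} do for arbitrary connected planar graphs
much of what canonical orderings~\cite{FPP,Kant} and
realizers~\cite{Schnyder} do for triangulated or triconnected ones. They
are used in graph encoding and visibility drawing~\cite{CLL},
floor-planning~\cite{LLY}, and straight-line drawing~\cite{HR,KMSS}. A
fixed embedding may have no such tree. The main theorem of Chiang, Lin,
and Lu~\cite[Theorem~2.3]{CLL}, on which their applications rest, states
that for any $n$-node connected planar graph one can compute in $O(n)$
time an {\em orderly pair}, i.e., an embedding together with an orderly
spanning tree of it. This paper gives a simpler proof of that theorem,
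including the time bound.

\subsection{Earlier proofs}
We know of three proofs. The original one~\cite{CLL} works on
2-connected components. It flips edges around an external node in two
passes, detaches that node, and recurses on the 2-connected components
of what remains. Its correctness is a simultaneous induction on five
statements.

Bonichon, Gavoille, and Hanusse~\cite{BGH}, see also~\cite{BGHPS}, grow
the tree by a traversal that rearranges the embedding as it proceeds,
and obtain a tree with an additional property.\footnote{Our account
of~\cite{BGH,BGHPS}, including the definition in
Section~\ref{section:well}, is from memory. No proof below depends on
it.}

Hossain and Rahman~\cite{HR} construct {\em good spanning trees}, which
are the same as orderly spanning trees~\cite{KMSS}. They run a
breadth-first search, move split components out of the cycles closed by
non-tree edges, and forbid certain edges from entering the tree. For the
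time bound they appeal to a linear-time algorithm for finding split
components.

\subsection{The new proof}
All three proofs repair the embedding while they build the tree. Ours
makes no repairs. It shrinks the graph to its root by deletions and
contractions, and then draws the graph afresh by reversing them. The
only strengthening of the inductive hypothesis is that the order of the
edges at the root is kept. Beyond the Jordan curve theorem and Euler's
formula, we use only that a planar graph can be embedded in linear
time~\cite{HT,CNAO}, as does~\cite{CLL}.

Several ingredients are classical for triangulations. Contracting edges
at an external node is Schnyder's way of constructing
realizers~\cite{Schnyder}. Removing a boundary node that has no chord is
the shelling argument behind the canonical orderings of de~Fraysseix,
Pach, and Pollack~\cite{FPP}, and chord counters are its usual
implementation. Extremal choices of such a node were studied by
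Brehm~\cite{Brehm}, and Badent, Brandes, and Cornelsen~\cite{BBC} compute
canonical orderings of triconnected graphs by a left-to-right scan. Our
adjacency test is that of Chrobak and Eppstein~\cite{CE}.

What we add is the following observation. An edge between consecutive
neighbors of the root can be deleted {\em no matter what it encloses},
because it can later be redrawn right beside the root. This one rule
replaces the edge flips of~\cite{CLL} and the component moves
of~\cite{HR}, and it frees the shelling argument from all connectivity
assumptions other than connectedness.

\subsection{Application}
The trees of~\cite{BGH,BGHPS} are called {\em well-orderly}, and they are
used there to bound the number of planar graphs. Our algorithm produces
such a tree without any modification, so it also reproves the existence
and linear-time construction of well-orderly trees.

\subsection{Organization of the paper}
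Section~\ref{section:orderly} contains the entire proof of the main
theorem. Section~\ref{section:well} shows that the resulting tree is
well-orderly.

\section{Orderly spanning trees for planar graphs}
\label{section:orderly}

\subsection{Basics}
As in~\cite[Section~2]{CLL}, graphs are simple. Let $H$ be a connected
plane graph, and let $T$ be a spanning tree of $H$ whose root $r$ lies on
the external face. Order the children of $r$ counterclockwise starting
from the external face, and order the children of any other node
counterclockwise starting from its parent. This defines the {\em
preorder} of $T$. Call two distinct nodes {\em unrelated} if neither is
an ancestor of the other. A node $v$ is {\em orderly} if its neighbors in
$H$, read counterclockwise, split into the following possibly empty
blocks:
\begin{enumerate}[\qquad$B_1(v)$:]
\item its parent;
\item nodes unrelated to $v$ that come before $v$ in preorder;
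\item its children;
\item nodes unrelated to $v$ that come after $v$ in preorder.
\end{enumerate}
If all nodes are orderly, then $T$ is an {\em orderly spanning tree} of
$H$, and $(H,T)$ is an {\em orderly pair} of the underlying planar graph.
No node is unrelated to $r$, so $r$ is orderly exactly when all its
neighbors are its children.

It is convenient to work on the sphere and to choose the external face
last. An {\em instance} is a triple $(G,r,L)$, where $G$ is a connected
graph embedded in the sphere, $r$ is a node of $G$, and $L$ is a linear
list of the neighbors of $r$ in counterclockwise order. A {\em solution}
of the instance is a pair $(H,T)$ such that
\begin{itemize}
\item $H$ is an embedding of the same graph, possibly different from
$G$, in which $L$ still lists the neighbors of $r$ counterclockwise; and
\item $T$ is a spanning tree rooted at $r$ for which every node is
orderly in $H$, where the children of $r$ are ordered as in $L$.
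\end{itemize}
A solution becomes an orderly pair when we declare external the face
containing the angle at $r$ from the last node of $L$ to the first.

A {\em chord} is an edge with both ends in $L$. We write $u<v$ if $u$
precedes $v$ in $L$.

\begin{fact}\label{fact:cross}
No instance has chords $(w,y)$ and $(x,z)$ with $w<x<y<z$.
\end{fact}
\begin{proof}
The edges $(r,w)$ and $(r,y)$ leave $r$ on opposite sides of the
triangle $rxz$. Hence this triangle separates $w$ from $y$.
\end{proof}

\subsection{Two reductions}
We simplify an instance by the following operations.
\begin{description}
\item[Deletion.] If $y$ immediately follows $x$ in $L$ and $(x,y)$ is an
edge, then delete that edge.
\item[Contraction.] If $x\in L$ is incident to no chord, then contract
$(r,x)$ into $r$. In $L$, replace $x$ by $w_1,\ldots,w_d$, where
$r,w_1,\ldots,w_d$ are the neighbors of $x$ in counterclockwise order.
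Possibly $d=0$.
\end{description}
Either result is an instance with one edge fewer. Indeed, a deletion
keeps the graph connected, since $x$ and $y$ are both adjacent to $r$. A
contraction keeps it simple, since no $w_j$ was adjacent to $r$.

\begin{lemma}\label{lemma:undo}
If an instance is reduced by a deletion or a contraction, then any
solution $(H',T')$ of the reduced instance yields a solution $(H,T)$ of
the original one.
\end{lemma}
\begin{proof}
Suppose that $(x,y)$ was deleted. In $H'$, no edge leaves $r$ within the
counterclockwise angle from $(r,x)$ to $(r,y)$. We can therefore draw
$(x,y)$ closely alongside the path $x,r,y$, through that angle, without
a crossing. Call the result $H$, and let $T=T'$. The nodes $x$ and $y$
are children of $r$, so they are unrelated, and $x$ comes first in
preorder. Counterclockwise around $x$, the new neighbor $y$ lies just
before $r$, so it extends $B_4(x)$ at its end. Counterclockwise around
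$y$, the new neighbor $x$ lies just after $r$, so it extends $B_2(y)$ at
its beginning. Nothing else changes.

Suppose that $x$ was contracted. In $H'$, the edges
$(r,w_1),\ldots,(r,w_d)$ are consecutive around $r$, and all belong to
$T'$. Split off a node $x$ from $r$ that takes over these edges, and
join it to $r$ by a tree edge. If $d=0$, this means adding a leaf $x$ at
its old place in $L$. We obtain a spanning tree $T$ of an embedding $H$
of the original graph, with the original list $L$ at $r$. The neighbors
of $x$ are its parent followed by its children, and the neighbors of $r$
are its children, so both nodes are orderly. Among the old nodes, the
preorder and the ancestor relation are unchanged. Hence every other node
keeps its four blocks, except that the parent of each $w_j$ is now $x$.
\end{proof}

\noindent{\em Remark.} The existence of orderly pairs already follows by
induction on the number of edges, because some reduction applies
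whenever $L$ is nonempty. If there is no chord, contract any node of
$L$. Otherwise, take a chord whose ends are closest in $L$. If they are
consecutive, delete it. If not, then by minimality and
Fact~\ref{fact:cross} a node between them has no chord, and it can be
contracted.

\subsection{The orderly-pair algorithm}
To find the reductions quickly, we move a cursor along $L$.

\paragraph{Algorithm $\scan(G,r,L)$}
\begin{enumerate}[Step 1.]
\item Put the cursor on the first node of $L$, if there is one.

\item While $L$ is nonempty, let $x$ be the node at the cursor, and
perform the first of the following cases that applies.
\begin{enumerate}[{Case} 1:]
\item $x$ is incident to no chord. Contract $x$. Move the cursor to the
node that immediately preceded $x$ or, if $x$ was first, to the first
node of the new list, if there is one.
\item $x$ is adjacent to its successor $y$ in $L$. Delete $(x,y)$.
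\item Otherwise. Advance the cursor to the successor $y$ of $x$.
\end{enumerate}

\item Start from the solution consisting of $r$ alone, and undo the
reductions in reverse order as in Lemma~\ref{lemma:undo}. Return the
resulting pair $(H,T)$.
\end{enumerate}

For an illustration, let $G$ have the counterclockwise neighbor lists
\[
r:(a,b,c),\quad a:(r,c,e,d),\quad b:(r,d),\quad c:(r,e,a),\quad
d:(b,a),\quad e:(a,c).
\]
With the cursor underlined and each arrow labeled by its case, Step~2
runs as follows:
\[
\cur{a}bc\xrightarrow{3}a\cur{b}c\xrightarrow{1}\cur{a}dc
\xrightarrow{2}\cur{a}dc\xrightarrow{3}a\cur{d}c\xrightarrow{1}\cur{a}c
\xrightarrow{2}\cur{a}c\xrightarrow{1}\cur{e}c\xrightarrow{2}\cur{e}c
\xrightarrow{1}\cur{c}\xrightarrow{1}\emptyset.
\]
Step~3 returns the tree with edges $(r,a)$, $(r,b)$, $(r,c)$, $(a,e)$,
and $(b,d)$. The lists of $a$ and $c$ become $(r,e,c,d)$ and $(r,a,e)$,
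so the edge $(a,c)$ has been redrawn on the other side of $e$.

\begin{lemma}\label{lemma:correct}
On an instance with $n$ nodes and $m$ edges, $\scan$ returns a solution
after at most $m+2n$ iterations of Step~2.
\end{lemma}
\begin{proof}
We claim that {\em no chord has both ends at or before the cursor}. This
holds initially, and Case~2 preserves it. So does Case~1, after which the
nodes at or before the cursor either all preceded $x$ or number at most
one. In Case~3, $x$ has a chord $(x,z)$, and $x<z$ by the claim. Thus the
successor $y$ exists, and $x<y<z$ because Case~2 does not apply. A chord
$(w,y)$ with $w<y$ would have $w\ne x$, and hence $w<x<y<z$, contrary to
Fact~\ref{fact:cross}. The claim is therefore preserved, and every
iteration is well defined.

Cases~1 and~2 each remove an edge, so together they occur at most $m$
times. The position of the cursor in $L$ lies between $1$ and $n$. It
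increases by one in Case~3, and it decreases only in Case~1, by one.
Since Case~1 occurs fewer than $n$ times, Case~3 occurs at most $2n$
times. When $L$ is empty, the graph is just $r$, because it is
connected. Step~3 then yields a solution by Lemma~\ref{lemma:undo}.
\end{proof}

\begin{lemma}\label{lemma:time}
On an instance with $n$ nodes, $\scan$ can be implemented to run in
$O(n)$ time.
\end{lemma}
\begin{proof}
By Euler's formula, $m=O(n)$. Every current edge not incident to $r$ is
an input edge with its original ends. We therefore leave the input
adjacency lists unchanged and merely mark the deleted edges. We store
$L$ as a doubly linked list. Each node records whether it is in $L$, the
edge through which it entered $L$, and its number of chords.

Nodes are inserted into $L$ one at a time. When $w$ is inserted, we read
its adjacency list, and for each neighbor $z$ already in $L$ we
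increment the counts of $w$ and $z$. A deletion decrements two counts.
To contract $x$, we remove it from $L$ and read its adjacency list
counterclockwise from the edge through which it entered. The other
unmarked edges lead to $w_1,\ldots,w_d$, which we insert. Each node
enters and leaves $L$ at most once, so all this takes $O(n)$ time in
total.

The counts decide Case~1 in $O(1)$ time. For Case~2 we preprocess a copy
of the input graph as in~\cite{CE}: repeatedly remove a node of degree at
most five, and store at that node the edges removed with it. Such a node
exists by Euler's formula, and maintaining the degrees and a list of
these nodes takes $O(n)$ time. An input edge $(x,y)$ is then among the at
most ten edges stored at $x$ and $y$, so it is found in $O(1)$ time. By
Lemma~\ref{lemma:correct}, Step~2 takes $O(n)$ time.

In Step~3, each node other than $r$ keeps its counterclockwise neighbor
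list in $H$, beginning with its parent. To undo a deletion, append $y$ to
the list of $x$, and insert $x$ second in the list of $y$. To undo a
contraction, give $x$ the list $(r,w_1,\ldots,w_d)$, and change the first
entry of the list of each $w_j$ to $x$. The final list of $r$ is the
input list $L$. This also takes $O(n)$ time in total.
\end{proof}

We obtain the main theorem, with a freely chosen root.

\begin{theorem}[Chiang, Lin, and Lu~\cite{CLL}]\label{theorem:pair}
Given an $n$-node connected planar graph and any node $r$ of it, an
orderly pair whose tree is rooted at $r$ can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
Compute any embedding $G$ in $O(n)$ time~\cite{HT,CNAO}, and let $L$ list
the neighbors of $r$ counterclockwise. By Lemmas~\ref{lemma:correct}
and~\ref{lemma:time}, $\scan(G,r,L)$ returns a solution, and hence an
orderly pair, in $O(n)$ time.
\end{proof}

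\section{Well-orderly trees for planar graphs}
\label{section:well}
An orderly spanning tree is {\em well-orderly}~\cite{BGH,BGHPS} if, for
every node $x$ with $B_4(x)$ nonempty, the parent of the first node of
$B_4(x)$ is an ancestor of $x$. (Those papers use the mirror-image
convention.) This section shows that the output $(H,T)$ of $\scan$ has
this property.

Two facts can be read off the proof of Lemma~\ref{lemma:undo}. First, the
parent of a node in $T$ is the node whose contraction brought it into
$L$, or $r$ if it was in $L$ from the start. Second, $B_4(x)$ lists the
nodes $y$ such that $(x,y)$ was deleted with $x<y$, the last deletion
coming first. At any moment of Step~2, say that $u$ {\em covers} $z$ if
there is a chord $(u,v)$ with $u<z<v$.

\begin{lemma}\label{lemma:cover}
The following statements hold between the iterations of Step~2.
\begin{enumerate}
\item Every node before the cursor covers the node at the cursor.
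\item If $u<z$, then $u$ covers $z$, or the parent of $z$ is an ancestor
of $u$ in $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Initially, Statement~1 is vacuous, and Statement~2 holds because all
nodes of $L$ are children of $r$. Case~2 affects neither statement, since
no node lies between the ends of the deleted chord.

Case~3 affects only Statement~1. Here $x$ has a chord $(x,z)$ with
$x<y<z$, so $x$ covers $y$. Each $u<x$ has a chord $(u,v)$ with $x<v$.
By Fact~\ref{fact:cross}, $v$ does not precede $z$, so $u$ covers $y$
too.

Case~1 destroys no chord. Each $u<x$ covered $x$, so it now covers every
$w_j$, and also the former predecessor of $x$ unless $u$ is that
predecessor. This gives Statement~1, as well as Statement~2 for the pairs
$u<w_j$. The pairs $w_i<w_j$ are siblings. Finally, let $z$ be a node
that followed $x$. Since $x$ had no chord, Statement~2 shows that the
parent of $z$ is an ancestor of $x$, and hence of each $w_j$.
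\end{proof}

\begin{theorem}[see also~\cite{BGH,BGHPS}]
Given an $n$-node connected planar graph and any node $r$ of it, an
embedding with a well-orderly tree rooted at $r$ can be computed in
$O(n)$ time.
\end{theorem}
\begin{proof}
Take the pair $(H,T)$ of Theorem~\ref{theorem:pair}. Let $z$ be the first
node of $B_4(x)$, and consider the moment just before $(x,z)$ is deleted.
Every chord is deleted eventually, and nodes of $L$ never change their
relative order. Since $(x,z)$ is the last chord to be deleted that joins
$x$ to a later node, $x$ does not cover $z$ at this moment. By
Statement~2 of Lemma~\ref{lemma:cover}, the parent of $z$ is an ancestor
of $x$.
\end{proof}

\end{document}
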